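\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Inf}{\mathcal{I}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Fad}{\mathcal{Z}}
\newcommand{\FS}{\mathscr{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\gen}{\mathscr{L}^0}
\newcommand{\nar}{\mathscr{L}^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
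\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Ramified subshifts and narrow functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Favereau and Hoyrup introduced two classes $\gen\subseteq\nar$ of locally generated subshifts, and proved that a ramified weakly mixing $\Z^2$-subshift lies outside $\gen$. We prove that it lies outside $\nar$ as soon as its ramifications use patterns of bounded size, and we do so in every dimension. The hypothesis is optimal: the statement fails if the size is allowed to grow, however slowly. As a consequence, the domino subshift, the triangle subshift and the eight undecided even bicolor tilesets are not in $\nar$.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we want to produce all the domino tilings of the plane in the following way. The input is an arbitrary sequence of symbols. Each cell looks at a bounded number of them and deduces its tile. Every input must result in a tiling, and every tiling must result from some input. The cells may use different rules, and there is no restriction on which cells share a symbol: it could be seen by a row, by a curve, or by a sparse infinite set. Does such a procedure exist?

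Procedures of this kind were named \emph{narrow functions} by Favereau and Hoyrup \cite{FH24a}, and the countable unions of their images form the class $\nar$. In the smaller class $\gen$, information is shared only between nearby cells or along subgroups. The main theorem of \cite{FH24a} (Theorem 5.1) states that a weakly mixing $\Z^2$-subshift is not in $\gen$ if it is \emph{ramified}. Informally, this means that it has configurations in which the patterns on a half-lattice cannot be copied onto the boundary line by a local modification. The theorem applies to the dominoes, to the triangle subshift and to eight classes of Wang tilesets \cite{FH24b}. Whether the first two belong to $\nar$ is the main open problem of \cite{FH24a}, and it is conjectured in \cite{FH24b} that the other eight do not. All ten subshifts are mixing, which puts them out of reach of the obstruction for $\nar$ given in \cite[Theorem 6.1]{FH24a}.

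We determine how far the theorem on ramified subshifts extends to $\nar$.
\begin{itemize}
\item In every dimension, a weakly mixing subshift whose ramifications use patterns of bounded size is not in $\nar$ (Theorem \ref{thm_main}). A single cell suffices in the ten examples, so the problem and the conjecture are settled.
\item For mixing subshifts, no ramification is needed. If such a subshift is in $\nar$, then any valid pattern with $b$ cells can be inserted into any configuration, by a modification whose radius depends on $b$ only. If it is in $\gen$, then it is strongly irreducible (Theorem \ref{thm_mixing}).
\item The bound on the size cannot be replaced by any function tending to infinity (Theorem \ref{thm_sharp}). In particular, \cite[Theorem 5.1]{FH24a} becomes false if one merely writes $\nar$ in place of $\gen$.
\end{itemize}

The proof in \cite{FH24a} applies van der Waerden's theorem to inputs that are shared along lines. A narrow function comes with no lines, and most of our work consists in finding them. We show that if the image of a narrow function is shift-invariant, then the long-range constraints on a typical cell are carried by inputs which are, in a statistical sense, periodic. The mechanism is that the number of inputs needed to decide between two patterns on a set of positions is, up to a constant factor, an invariant of the subshift. It therefore hardly changes when the set is translated, which rules out irregular ways of sharing.

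The article \cite{FH24a} was followed by a study of finite languages \cite{Hoy25,Hoy26}, and probabilistic notions of locality for tilings are considered in \cite{CT26,NA26}. Narrow functions are an infinite version of the $\mathsf{NC}^0$ proof systems of \cite{BDK13,KLMS13}, from which we take the idea of a tree of locally checked claims. We also use independence sets as in \cite{KL07}, the decomposition of infinite measure-preserving systems into zero and positive type \cite{KS68}, and the link between equality tests and Cohen's idempotent theorem, for which see \cite{HHH23}.

Section \ref{sec_def} contains the definitions and the precise statements. In Section \ref{sec_random} we replace a narrow function by a stationary random one, whose structure is analyzed in Section \ref{sec_thin}. The obstructions and their applications are derived in Section \ref{sec_obs}, and the counterexample is built in Section \ref{sec_sharp}. Section \ref{sec_future} raises two questions. Appendix \ref{sec_back} collects the classical theorems that we need.

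\section{Local generation and ramifications}\label{sec_def}

\subsection{Preliminaries}

We follow the terminology of \cite{FH24a}. Let $d\geq1$ and let $X\subseteq\Sigma^{\Z^d}$ be a subshift over a finite alphabet. The elements of $\Z^d$ are called \textbf{cells}, distances are measured in the maximum norm, and $Q_n=[-n,n]^d$. An \textbf{$F$-pattern} $\pi\in\Sigma^F$ \textbf{appears at $p$} in $x$ if $x(p+q)=\pi(q)$ for all $q\in F$. It is \textbf{valid} if it appears in some $x\in X$.

Two disjoint regions are \textbf{independent} if valid patterns on them always have a valid union. The subshift is \textbf{strongly irreducible} if any two regions at sufficiently large distance are independent. It is \textbf{mixing} if, for each $m$, this holds for regions of diameter at most $m$. It is \textbf{weakly mixing} if each $Q_n$ is independent of one of its translates.

A function $f:A^\N\to\Sigma^{\Z^d}$, with $A$ finite, is \textbf{$s$-narrow} if each output cell is determined by at most $s$ input positions, and \textbf{narrow} if it is $s$-narrow for some $s$. The class $\nar$ consists of the countable unions of images of narrow functions. The class $\gen$ consists of the factors of finite products of countable subshifts and of shifts $A^{\Z^d/H}$, where $A^{\Z^d/H}$ is the set of configurations that are invariant under the subgroup $H$.

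\begin{proposition}[{\cite[Propositions 4.8 and 4.9]{FH24a}}]\label{prop_FH}
Let $X$ be weakly mixing.
\begin{enumerate}
\item If $X\in\nar$, then $X$ is the image of a single narrow function.
\item If $X\in\gen$, then there are $r_0\in\N$ and finitely many non-trivial subgroups $H_i$ such that $X$ is the image of $A^{\Z^d}\times\prod_iA^{\Z^d/H_i}$ under a function whose output at each $p$ is determined by its input on $p+Q_{r_0}$.
\end{enumerate}
\end{proposition}

\subsection{Ramifications of bounded size}

An $F$-pattern can be \textbf{$r$-grafted} into $x\in X$ at $p$ if it appears at $p$ in some $y\in X$ that agrees with $x$ outside $p+F+Q_r$.

\begin{definition}[Ramification]
A \textbf{ramification of radius $r$} consists of $x\in X$, a subgroup $H\subseteq\Z^d$ of rank $d-1$, a vector $u\in\Z^d$ and a finite set $F\subseteq\Z^d$ with the following property: for all $h\in H$ and all integers $\mu>0$, the $F$-pattern appearing at $h+\mu u$ in $x$ cannot be $r$-grafted into $x$ at $h$. Its \textbf{size} is $|F|$. It is \textbf{transverse} to a non-zero vector $v$ if $H\cap\Z v=\{0\}$.
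\end{definition}

\begin{definition}[Boundedly ramified subshift]
$X$ is \textbf{ramified} if, for every $r$ and every finite set of non-zero vectors, it has a ramification of radius $r$ that is transverse to all of them. It is \textbf{boundedly ramified} if all these ramifications can be chosen of size at most some constant $b$.
\end{definition}

For $d=2$, transversality amounts to having infinitely many directions $H$ for each $r$, so we recover the ramified subshifts of \cite{FH24a}. Only the cardinality of $F$ is bounded, and its diameter is arbitrary.

\subsection{Main results}

\begin{theorem}[An obstruction to being in $\nar$]\label{thm_main}
Let $d\geq1$. A $\Z^d$-subshift that is boundedly ramified and weakly mixing does not belong to $\nar$.
\end{theorem}

\begin{theorem}[Mixing subshifts]\label{thm_mixing}
Let $X$ be a mixing $\Z^d$-subshift.
\begin{enumerate}
\item If $X\in\nar$, then for every $b$ there exists $r$ such that every valid pattern with at most $b$ cells can be $r$-grafted into every $x\in X$ at every position.
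\item If $X\in\gen$, then $X$ is strongly irreducible.
\end{enumerate}
\end{theorem}

\begin{theorem}[The size must be bounded]\label{thm_sharp}
Let $\phi:\N\to\{2,3,\ldots\}$ tend to infinity. There is a mixing $\Z^2$-subshift in $\nar$ which has, for every $r$, ramifications of radius $r$ and size at most $\phi(r)$ in infinitely many directions.
\end{theorem}

\begin{remark}
Weak mixing cannot be removed from Theorem \ref{thm_main} either. Consider the indicator functions of the subsets of $\Z^2$ that are empty, singletons, or cosets of $\Z(n,1)$ for some $n\geq1$. They form a countable subshift, which is therefore in $\gen$. The cosets give ramifications of size $1$ and of any radius, with $u=(1,0)$.
\end{remark}

\section{Random generators}\label{sec_random}

From here to the end of Section \ref{sec_grafts}, the subshift $X$ is the image of an $s$-narrow function with input alphabet $A$, where $s\geq1$.

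\subsection{Definitions}

\begin{definition}[Generator]
The \textbf{slots} of a cell $p$ are the pairs $(p,i)$ with $1\leq i\leq s$. A \textbf{generator} $\omega$ consists of an equivalence relation on the set of all slots and of a \textbf{rule} $\rho_p:A^s\to\Sigma$ for each cell. The equivalence classes are the \textbf{variables} of $\omega$. The class of $(p,i)$ is written $w_i(p)$, and we say that $p$ \textbf{reads} it. The set of variables read by the cells of $S$ is $W_\omega(S)$. An \textbf{input} $a$ assigns an element of $A$ to each variable, and its output is
\[
f_\omega(a)(p)=\rho_p\big(a(w_1(p)),\ldots,a(w_s(p))\big).
\]
\end{definition}

The generators form a compact metrizable space, on which $\Z^d$ acts by translation. Let $\Omega$ be the set of generators such that the image of $f_\omega$ is $X$. It is non-empty by assumption, and invariant because $X$ is. It is closed, because the set of $S$-patterns produced by $f_\omega$ depends only on the restriction of $\omega$ to the cells of $S$. Hence $\Omega$ carries a translation-invariant Borel probability measure. We fix any such measure $\Prob$.

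Let $\V$ be the set of pairs $(\omega,w)$ where $\omega\in\Omega$ and $w$ is a variable of $\omega$. A set $B\subseteq\V$ is measurable if $\{\omega:(\omega,w_i(p))\in B\}$ is Borel for each slot $(p,i)$. We put
\[
B_\omega=\{w:(\omega,w)\in B\},\qquad \nu(B)=\E|B_\omega|.
\]
Translating $\omega$ and $w$ simultaneously defines an action of $\Z^d$ on $\V$ that preserves the measure $\nu$. We write $B+p$ for the translate of $B$, and $B+S=\bigcup_{p\in S}(B+p)$. The set $\W=\{(\omega,w):0\text{ reads }w\}$ satisfies
\[
\nu(\W)\leq s,\qquad (\W+S)_\omega=W_\omega(S).
\]
In particular $\nu$ is $\sigma$-finite. For $B$ of finite measure, let
\[
\kappa_B(e)=\nu(B\cap(B+e))=\kappa_B(-e).
\]
The probability that $(B+p)_\omega$ meets $(B+q)_\omega$ is at most $\kappa_B(p-q)$.

\subsection{Infinite, periodic and fading variables}

Let $\Inf\subseteq\V$ be the invariant set of \textbf{infinite} variables, which are those read by infinitely many cells.

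\begin{lemma}\label{lem_infinite}
One has $\E|W_\omega(Q_n)\cap\Inf_\omega|=o(|Q_n|)$.
\end{lemma}
\begin{proof}
Fix $K$. Let $B$ be the set of $(\omega,w)\in\W\cap\Inf$ such that fewer than $K$ cells of $Q_R$ read $w$, with $R$ so large that $\nu(B)\leq1/K$. An infinite variable read in $Q_n$ either lies in $(B+Q_n)_\omega$ or is read by at least $K$ cells of $Q_{n+R}$. The expectation is therefore at most $(|Q_n|+s|Q_{n+R}|)/K$.
\end{proof}

In a $\sigma$-finite measure space, any family of measurable sets has a countable subfamily whose union contains every member up to a null set. This union is called an \textbf{essential union} of the family. The two families below are closed under translation, and we choose the countable subfamilies closed under translation as well, so that their unions are invariant.

\begin{definition}[Periodic variables]
A \textbf{periodic set} is a set $B\subseteq\V$ of finite measure such that $B+v=B$ for some $v\neq0$. Let $\Per$ be an essential union of the periodic sets. The elements of $\Per_\omega$ are the \textbf{periodic} variables.
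\end{definition}

For instance, suppose that each row has a variable that is read by all its cells. Selecting the variable of row $0$ in each $\omega$ gives a periodic set.

\begin{definition}[Fading variables]
For $B$ of finite measure and a non-principal ultrafilter $\U$ on $\Z^d$, let $g_{B,\U}$ be the weak limit in $L^2(\nu)$ of $\one_{B-t}$, as $t$ runs along $\U$. It takes values in $[0,1]$. Let $\Rec$ be an essential union of the sets $\{g_{B,\U}>0\}$, and let $\Fad=\V\setminus\Rec$. The elements of $\Fad_\omega$ are the \textbf{fading} variables.
\end{definition}

The sets $\Rec$ and $\Fad$ are the parts of positive type and of zero type of the action, in the sense of \cite{KS68}.

\begin{lemma}\label{lem_overlap}
Let $B\subseteq\V$ have finite measure.
\begin{enumerate}
\item If $B\subseteq\Fad$, then $\kappa_B(e)\to0$ as $e\to\infty$.
\item If $B\cap\Per=\emptyset$, then $\frac1n\sum_{j=1}^n\kappa_B(e+jv)\to0$ for all $e$ and all $v\neq0$.
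\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, the limit of $\kappa_B$ along any non-principal ultrafilter $\U$ is $\int_Bg_{B,\U}\,d\nu=0$.

In the second case, by von Neumann's mean ergodic theorem, $\frac1n\sum_{j=1}^n\one_{B+e+jv}$ converges in $L^2(\nu)$ to a $v$-invariant function $g\geq0$. For $c>0$, the set $\{g>c\}$ has finite measure and agrees, up to a null set, with the intersection of its translates by $\Z v$. This intersection is a periodic set. So $g=0$ almost everywhere outside $\Per$, and $\int_Bg\,d\nu=0$.
\end{proof}

\subsection{Sumsets}

We now build sets of cells that have a fixed cardinality, are arbitrarily spread out, and read few variables from $\Rec$.

\begin{definition}[Frame]
A \textbf{frame} consists of integers $m,n\geq1$ and non-principal ultrafilters $\U_1,\ldots,\U_m$ on $\Z^d$. Its \textbf{parameters} are $mn$ vectors of $\Z^d$, listed in the order
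\[
\mathbf t=(t_{1,1},\ldots,t_{1,n},\ldots,t_{m,1},\ldots,t_{m,n}).
\]
For $\iota\in\{1,\ldots,n\}^m$ let $p_\iota=\sum_jt_{j,\iota(j)}$, and let $T(\mathbf t)$ be the set of all the $p_\iota$. A set $E$ contains \textbf{most} $\mathbf t$ if
\[
\lim_{t_{1,1}}\cdots\lim_{t_{m,n}}\one_E(\mathbf t)=1,
\]
where $t_{j,i}$ runs along $\U_j$.
\end{definition}

The sets that contain most $\mathbf t$ form an ultrafilter. If $\iota\neq\iota'$, then
\begin{equation}\label{eq_last}
p_\iota-p_{\iota'}=\pm t+e,
\end{equation}
where $t$ is one of the parameters and $e$ depends only on earlier ones. We call $t$ the \textbf{last parameter} of this difference. It follows that, given any finite set, all these differences avoid it for most $\mathbf t$. In particular $|T(\mathbf t)|=n^m$ for most $\mathbf t$.

\begin{lemma}\label{lem_frame}
Let $B\subseteq\Rec$ have finite measure and let $\epsilon>0$. There is a frame such that $\nu(B+T(\mathbf t))\leq\epsilon n^m$ for most $\mathbf t$.
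\end{lemma}
\begin{proof}
List the countably many functions that define $\Rec$ as $g_j=g_{B_j,\U_j}$, $j\geq1$, repeating each one infinitely often. The products $\prod_{j\leq m}(1-g_j)$ decrease to $0$ on $\Rec$. We can therefore choose $m$, and then $n$, such that
\[
\int_B\prod_{j\leq m}(1-g_j)\,d\nu<\frac\epsilon2,\qquad\sum_{j\leq m}\nu(B_j)\leq\frac{\epsilon n}2.
\]
Let $B^\iota=B\setminus\bigcup_j(B_j-t_{j,\iota(j)})$. Taking the weak limits one at a time, we see that the iterated limit of $\nu(B^\iota)$ is the integral above. So for most $\mathbf t$, one has $\nu(B^\iota)<\epsilon/2$ for all $\iota$. Now
\[
B+p_\iota\subseteq(B^\iota+p_\iota)\cup\bigcup_j\big(B_j+p_\iota-t_{j,\iota(j)}\big),
\]
and for each $j$, the vector $p_\iota-t_{j,\iota(j)}$ takes at most $n^{m-1}$ values as $\iota$ varies. Hence $\nu(B+T(\mathbf t))\leq n^m\epsilon/2+n^{m-1}\sum_j\nu(B_j)\leq\epsilon n^m$.
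\end{proof}

\section{Thin pairs of patterns}\label{sec_thin}

In this section we fix two finite patterns $\pi_0,\pi_1$ that are \textbf{incompatible}, meaning that they never appear at the same position in a configuration of $X$. Let $G$ be the union of their domains, and let
\[
k=s|G|,\qquad C=(2|A|)^k,\qquad C'=kC^2.
\]

\subsection{Rank and switches}

\begin{definition}[Rank]
A finite set $J\subseteq\Z^d$ is \textbf{shattered} if for every $\xi:J\to\{0,1\}$ there is $x\in X$ in which $\pi_{\xi(p)}$ appears at $p$ for all $p\in J$. The \textbf{rank} $\rk(S)$ of a finite set $S$ is the largest size of a shattered subset. The pair $(\pi_0,\pi_1)$ is \textbf{thin} if $\inf_S\rk(S)/|S|=0$, where $S$ ranges over the non-empty finite sets.
\end{definition}

\begin{definition}[Switch]
Let $\omega\in\Omega$. A \textbf{switch at $p$} is a set $D\subseteq W_\omega(p+G)$ for which there are two inputs $a_0,a_1$, equal outside $D$, such that $\pi_i$ appears at $p$ in $f_\omega(a_i)$ for $i=0,1$.
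\end{definition}

A switch is non-empty and has at most $k$ elements. Our goal is the following result, which is the core of the article.

\begin{theorem}[Thin pairs are governed by periodic variables]\label{thm_structure}
If $(\pi_0,\pi_1)$ is thin, then almost surely every switch contains a periodic variable.
\end{theorem}

The rank depends only on $X$ and is translation-invariant, whereas the switches depend on $\omega$. The next lemma relates them.

\begin{lemma}\label{lem_rank}
Let $\omega\in\Omega$ and let $S$ be finite.
\begin{enumerate}
\item If a finite set $U$ of variables meets all the switches at cells of $S$, then $\rk(S)\leq C|U|$.
\item If there are $\ell$ pairwise disjoint switches at distinct cells of $S$, then $\ell\leq C\rk(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J\subseteq S$ be shattered, and choose an input realizing each $\xi:J\to\{0,1\}$. If $\xi(p)\neq\xi'(p)$, then the variables of $W_\omega(p+G)$ on which the two inputs differ form a switch. So the chosen inputs have distinct restrictions to $U$, and $2^{|J|}\leq|A|^{|U|}$.

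For the second assertion, let $D_p$ be the given switches, with witnesses $a_{p,0},a_{p,1}$. Mark each of the $\ell$ cells independently with probability $1/2$, and draw a uniformly random input $a$. Keep $p$ if the following hold:
\begin{itemize}
\item $p$ is marked,
\item no other marked $q$ has $D_q\cap W_\omega(p+G)\neq\emptyset$,
\item $a$ agrees with $a_{p,0}$ on $W_\omega(p+G)\setminus D_p$.
\end{itemize}
At most $k$ of the switches, including $D_p$, meet $W_\omega(p+G)$. So $p$ is kept with probability at least $1/C$. The set of kept cells is shattered: to realize $\xi$, overwrite $a$ with $a_{p,\xi(p)}$ on $D_p$ for each kept $p$.
\end{proof}

\subsection{Fading switches}

A switch is \textbf{fading} if all its variables are. Let $\tau_\omega(S)$ be the largest number of pairwise disjoint fading switches at distinct cells of $S$, and let $\tau(S)=\E\,\tau_\omega(S)$. By Lemma \ref{lem_rank},
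\begin{equation}\label{eq_tau}
\tau(S)\leq C\rk(S).
\end{equation}
Let $J\subseteq S$ be the set of cells of an optimal family, the first one in a fixed enumeration of the subsets of $S$, and put $U_\omega(S)=W_\omega(J+G)\cap\Fad_\omega$. By maximality of the family,
\begin{equation}\label{eq_cover}
U_\omega(S)\text{ meets all the fading switches at cells of $S$, and }|U_\omega(S)|\leq k\tau_\omega(S).
\end{equation}

We first show that $\tau_\omega(S)$ cannot be much smaller than its mean.

\begin{lemma}\label{lem_mean}
Almost surely, $\tau(S)\leq C'\tau_\omega(S)$ for every finite $S$.
\end{lemma}
\begin{proof}
Fix $S$ and an integer $\ell$ such that $\gamma=\Prob(\tau_\omega(S)\leq\ell)$ is positive. It suffices to show that $\tau(S)\leq C'\ell$.

Let $B=\W+S+G$ and $\epsilon>0$. Apply Lemma \ref{lem_frame} to $B\cap\Rec$. By \eqref{eq_last} and Lemma \ref{lem_overlap}, we can pick $T=T(\mathbf t)$ such that:
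\begin{itemize}
\item $\nu((B\cap\Rec)+T)\leq\epsilon|T|$,
\item the sets $S+p$, $p\in T$, are pairwise disjoint,
\item the sum of $\kappa_{B\cap\Fad}(p-q)$ over distinct $p,q\in T$ is at most $\epsilon$.
\end{itemize}
Outside an event of probability at most $\epsilon$, no fading variable is read in two of the sets $S+G+p$, so fading switches from different copies of $S$ are disjoint. As $\tau_\omega(S+p)\leq|S|$, every subset $T'\subseteq T$ satisfies
\[
|T'|\,(\tau(S)-\epsilon|S|)\leq\tau(S+T')\leq C\rk(S+T').
\]
These inequalities are deterministic, so we may apply them to $T_\omega=\{p\in T:\tau_\omega(S+p)\leq\ell\}$ for each $\omega$. A switch at a cell of $S+T_\omega$ meets either $((B\cap\Rec)+T)_\omega$ or one of the sets $U_\omega(S+p)$ with $p\in T_\omega$. By Lemma \ref{lem_rank},
\[
|T_\omega|\,(\tau(S)-\epsilon|S|)\leq C^2\Big(k\ell\,|T_\omega|+\big|((B\cap\Rec)+T)_\omega\big|\Big).
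\]
Taking expectations and dividing by $|T|$ gives $\gamma(\tau(S)-\epsilon|S|)\leq C^2(k\ell\gamma+\epsilon)$. We conclude by letting $\epsilon$ tend to $0$.
\end{proof}

\begin{proposition}\label{prop_nofading}
If $(\pi_0,\pi_1)$ is thin, then almost surely there is no fading switch.
\end{proposition}

The idea is to select a random set of cells whose fading switches are controlled by very few variables of one generator. From the viewpoint of another generator, this set behaves like an independent sample and has many disjoint fading switches. This contradicts Lemma \ref{lem_mean}.

\begin{proof}
Assume otherwise, so that $\tau(S)>0$ for every non-empty $S$. Let
\[
\delta=\frac1{1+kC'},\qquad\eta=\frac{\delta}{32k^2C'},\qquad\kappa=\kappa_{(\W+G)\cap\Fad}.
\]
By Lemma \ref{lem_overlap}, there is $N\geq1$ such that $\kappa(e)\leq\eta^k$ for all but at most $N$ vectors $e$. Choose an integer $K$ so large that $\theta=1/(4kK)$ satisfies $N\eta^{-k}\theta\leq1/4$.

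By thinness and \eqref{eq_tau}, there is a non-empty finite set $S$ with $K\tau(S)\leq|S|$. Take it minimal for inclusion. Then
\begin{equation}\label{eq_minimal}
|S'|\leq K\tau(S')\quad\text{for all }S'\subsetneq S.
\end{equation}

\emph{A random subset of $S$.} Draw $\omega$, and let $U(p)=U_\omega(S)\cap W_\omega(p+G)$ for $p\in S$. Form $U'$ by keeping each element of $U_\omega(S)$ independently with probability $\eta$. Finally, put $p$ in $Y$ if $U(p)\subseteq U'$ and an independent coin of bias $\theta\eta^{-|U(p)|}\leq1$ succeeds.

By \eqref{eq_cover}, $U'$ meets all the fading switches at cells of $Y$, so $\tau_\omega(Y)\leq|U'|$. Lemma \ref{lem_mean} gives
\begin{equation}\label{eq_upper}
\E\,\tau(Y)\leq C'\,\E|U'|\leq C'\eta k\,\tau(S)\leq\frac{\delta|S|}{32kK}.
\end{equation}
Conditionally on $\omega$, a cell $p$ is in $Y$ with probability $\theta$, and two distinct cells $p,q$ are both in $Y$ with probability $\theta^2\eta^{-|U(p)\cap U(q)|}$. The sets $U(p)$ and $U(q)$ meet with probability at most $\kappa(p-q)$. Hence, for each $p$, the unconditional probability that $p,q\in Y$ is at most $\eta^{-k}\theta^2$ for all $q\neq p$, and at most $2\theta^2$ for all but at most $N$ of them. From now on we only use these properties of the law of $Y$.

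\emph{Another generator.} Fix any $\omega'$ satisfying the conclusion of Lemma \ref{lem_mean}. Take a maximal family $(D_p)_{p\in M}$, where $M\subseteq S$ and $D_p$ is a fading switch of $\omega'$ at $p$, such that no variable lies in more than $K$ of the $D_p$. The set $M$ is non-empty because $\tau_{\omega'}(S)>0$.

At most $k|M|/K$ variables lie in exactly $K$ of the $D_p$. By maximality, they meet all the fading switches at cells of $S\setminus M$. With \eqref{eq_minimal}, we get
\[
|S\setminus M|\leq KC'\tau_{\omega'}(S\setminus M)\leq kC'|M|,
\]
so $|M|\geq\delta|S|$.

Now $\tau_{\omega'}(Y)$ is at least $|Y\cap M|$ minus the number of ordered pairs of distinct $p,q\in Y\cap M$ such that $D_p\cap D_q\neq\emptyset$. Each $D_p$ meets at most $kK$ others. Averaging over $Y$, with $\omega'$ fixed, we obtain
\[
\E\,\tau_{\omega'}(Y)\geq|M|\big(\theta-2kK\theta^2-N\eta^{-k}\theta^2\big)\geq\frac{\theta|M|}4\geq\frac{\delta|S|}{16kK}.
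\]
Integrating over $\omega'$ gives the same lower bound for $\E\,\tau(Y)$, which contradicts \eqref{eq_upper}.
\end{proof}

\begin{corollary}\label{cor_sumset}
If $(\pi_0,\pi_1)$ is thin and $\epsilon>0$, then there is a frame such that $\rk(T(\mathbf t))\leq\epsilon n^m$ for most $\mathbf t$.
\end{corollary}
\begin{proof}
Let $B=(\W+G)\cap\Rec$. For any finite $T$, almost surely $(B+T)_\omega$ meets all the switches at cells of $T$. So $\rk(T)\leq C\nu(B+T)$ by Lemma \ref{lem_rank}, and Lemma \ref{lem_frame} applies.
\end{proof}

\subsection{From sumsets to periodic variables}

The ultrafilters of Corollary \ref{cor_sumset} may be concentrated on very sparse sets. Using shift-invariance once more, we show that the parameters can also be taken in arithmetic progressions.

Let $\FS_c$ be the set of Fourier transforms of complex measures of total variation at most $c$ on the $d$-dimensional torus. By weak-$*$ compactness, it is a closed set of functions on $\Z^d$ for the topology of pointwise convergence.

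\begin{lemma}\label{lem_fourier}
For every $N$ there exists $c$ such that, for all sets $S_1,S_2$ of at most $N$ cells and every real $\ell$, the indicator function $h$ of $\{t:\rk(S_1\cup(S_2+t))\leq\ell\}$ belongs to $\FS_c$.
\end{lemma}
\begin{proof}
Fix $\omega\in\Omega$. Since the rank is translation-invariant, $h(y-z)=1$ if and only if $\rk((S_1+z)\cup(S_2+y))\leq\ell$. This is determined by the following data about the cells of $S_1+G+z$ and $S_2+G+y$: which rule each one carries, which of their slots are equivalent, and which of them coincide.

So $h(y-z)$ is a Boolean function of $L$ conditions, with $L$ bounded in terms of $N$. Each condition has the form $\alpha(y)=\beta(z)$ for two maps $\alpha,\beta$ defined on $\Z^d$. This includes the conditions on $y$ alone or on $z$ alone, for which one map is constant. A conjunction of such conditions has the same form. Expanding the Boolean function as a multilinear polynomial, we get a finite sum
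\[
h(y-z)=\sum_lc_l\,\one[\alpha_l(y)=\beta_l(z)],\qquad\sum_l|c_l|\leq c:=3^L.
\]
Let $h_{l,n}(t)$ be $|Q_n|^{-1}$ times the number of $(y,z)\in Q_n^2$ with $y-z=t$ and $\alpha_l(y)=\beta_l(z)$. It is the sequence of Fourier coefficients of the trigonometric polynomial
\[
\zeta\mapsto\frac1{|Q_n|}\sum_o\Big(\sum_{y\in Q_n,\,\alpha_l(y)=o}e^{2\pi iy\cdot\zeta}\Big)\Big(\sum_{z\in Q_n,\,\beta_l(z)=o}e^{-2\pi iz\cdot\zeta}\Big),
\]
where $o$ ranges over the values of the two maps. By the Cauchy--Schwarz inequality and Parseval's identity, the $L^1$-norm of this polynomial is at most
\[
\frac1{|Q_n|}\sum_o|Q_n\cap\alpha_l^{-1}(o)|^{1/2}\,|Q_n\cap\beta_l^{-1}(o)|^{1/2}\leq1.
\]
Hence $\sum_lc_lh_{l,n}\in\FS_c$. Its value at $t$ is $h(t)\,|Q_n\cap(Q_n+t)|/|Q_n|$, which tends to $h(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
Let $\gamma$ be the probability that some switch at $0$ contains no periodic variable. By invariance, it suffices to show that $\gamma=0$. Let $B=(\W+G)\setminus\Per$ and $\epsilon>0$. Take a frame from Corollary \ref{cor_sumset}, and let $E=\{\mathbf t:\rk(T(\mathbf t))\leq\epsilon n^m\}$.

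Call an initial segment of the list of parameters \emph{good} if the iterated limit of $\one_E$ over the remaining parameters is $1$. The empty segment is good. Given a good segment that is not complete, let $\Lambda$ be the set of values of the next parameter $t$ that keep it good. The set $\Lambda$ belongs to a non-principal ultrafilter, so it is infinite.

When all the other parameters are fixed, $T(\mathbf t)$ has the form $S_1\cup(S_2+t)$ with $|S_1|,|S_2|\leq n^m$. By Lemma \ref{lem_fourier}, $\one_\Lambda$ is an iterated pointwise limit of elements of a fixed $\FS_c$, so it belongs to $\FS_c$. By Corollary \ref{cor_cohen}, $\Lambda$ contains an infinite arithmetic progression.

Consider the finitely many differences \eqref{eq_last} whose last parameter is $t$. By the second assertion of Lemma \ref{lem_overlap}, all the terms $t$ of the progression, except for a set of density zero, make each of these differences non-zero and give $\kappa_B(p_\iota-p_{\iota'})\leq\epsilon/n^{2m}$. We choose such a term and move on to the next parameter.

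We end with some $\mathbf t\in E$. The set $T=T(\mathbf t)$ has $n^m$ elements. With probability at least $1-\epsilon$, the sets $(B+p)_\omega$ for $p\in T$ are pairwise disjoint. On that event, switches without periodic variables at distinct cells of $T$ are disjoint. Taking expectations in the second assertion of Lemma \ref{lem_rank} yields
\[
(\gamma-\epsilon)|T|\leq C\rk(T)\leq C\epsilon|T|.
\]
As $\epsilon$ is arbitrary, $\gamma=0$.
\end{proof}

\section{Obstructions to being in \texorpdfstring{$\nar$}{L1}}\label{sec_obs}

\subsection{Grafts}\label{sec_grafts}

A cell $p$ is \textbf{$r$-tame} in $\omega$ if every finite variable that it reads is read only inside $p+Q_r$. A finite set $F$ is \textbf{$r$-admissible} if, with positive probability, all its cells are $r$-tame. The probability that a given cell is $r$-tame does not depend on the cell and tends to $1$ as $r$ grows. By the union bound,
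\begin{equation}\label{eq_admissible}
\text{for each $b$ there is $r$ such that all sets of at most $b$ cells are $r$-admissible.}
\end{equation}

\begin{lemma}\label{lem_thin}
Let $F$ be $r$-admissible, let $\pi_0$ be an $F$-pattern, and let $\pi_1$ be a finite pattern whose domain is disjoint from $F+Q_r$. If they are incompatible, then $(\pi_0,\pi_1)$ is thin.
\end{lemma}
\begin{proof}
Let $S_\omega$ be the set of $p\in Q_n$ such that all the cells of $p+F$ are $r$-tame. We claim that every switch at $p\in S_\omega$ contains an infinite variable of $W_\omega(p+F)$. Suppose that a switch with witnesses $a_0,a_1$ does not. Let $a$ be equal to $a_0$ on $W_\omega(p+F)$ and to $a_1$ elsewhere. It differs from $a_1$ only on finite variables of $W_\omega(p+F)$, which are not read outside $p+F+Q_r$. So both patterns appear at $p$ in $f_\omega(a)$, a contradiction.

By Lemmas \ref{lem_rank} and \ref{lem_infinite}, $\E\rk(S_\omega)=o(|Q_n|)$. On the other hand, $\E|S_\omega|/|Q_n|$ is a positive constant. So the ratio $\rk(S)/|S|$ has no positive lower bound.
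\end{proof}

We will use the following consequence of compactness. If an $F$-pattern $\pi_0$ cannot be $r$-grafted into $x$ at $p$, then $\pi_0$ is incompatible with a finite pattern that appears at $p$ in $x$ and whose domain is disjoint from $F+Q_r$. We call such a pattern an \textbf{obstacle}.

\begin{proposition}\label{prop_graft}
Let $F$ be $r$-admissible. Almost surely, the following holds for all $p$. If two inputs $a,a'$ agree on the periodic variables of $W_\omega(p+F)$, then the $F$-pattern appearing at $p$ in $f_\omega(a')$ can be $r$-grafted into $f_\omega(a)$ at $p$.
\end{proposition}
\begin{proof}
There are countably many pairs of finite patterns, so almost every $\omega$ satisfies the conclusion of Theorem \ref{thm_structure} for all the thin pairs. Take such an $\omega$. Suppose that the pattern $\pi_0$ in question cannot be grafted, and let $\pi_1$ be an obstacle. The pair $(\pi_0,\pi_1)$ is thin by Lemma \ref{lem_thin}. Let $a_1=a$, and let $a_0$ be equal to $a'$ on $W_\omega(p+F)$ and to $a$ elsewhere. These inputs show that $W_\omega(p+F)\setminus\Per_\omega$ is a switch, a contradiction.
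\end{proof}

\subsection{Weakly mixing subshifts}

With Proposition \ref{prop_graft} at hand, we can adapt the Ramsey-theoretic argument of \cite[Section 5.3]{FH24a}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume that $X\in\nar$ is weakly mixing and boundedly ramified, with bound $b\geq1$. By Proposition \ref{prop_FH}, the previous results apply to $X$.

\emph{Choice of the ramification.} Take $r$ from \eqref{eq_admissible}. By the definition of $\Per$, there are periodic sets $B_1,\ldots,B_n$, with non-zero periods $v_1,\ldots,v_n$, such that
\begin{equation}\label{eq_periods}
\nu\Big((\W\cap\Per)\setminus\bigcup_jB_j\Big)<\frac1b.
\end{equation}
Let $(x,H,u,F)$ be a ramification of radius $r$ and size at most $b$ that is transverse to all the $v_j$. Each group $H+\Z v_j$ has finite index in $\Z^d$. So there are an integer $\mu>0$ and vectors $h_j\in H$ with
\begin{equation}\label{eq_mu}
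\mu u-h_j\in\Z v_j\qquad(1\leq j\leq n).
\end{equation}
Let $h_0=0$.

\emph{Choice of the generator.} Put $V_j(p)=(B_j+F+p)_\omega$. These sets are almost surely finite, and $V_j(p+v_j)=V_j(p)$. Given $K$, call $p$ \emph{regular} if each $V_j(p)$ has at most $K$ elements and every periodic variable of $W_\omega(p+F)$ lies in one of them. By \eqref{eq_periods} and $|F|\leq b$, we can choose $K$ so that the origin is regular with positive probability. By invariance and Fatou's lemma, there is an $\omega$ that satisfies Proposition \ref{prop_graft} and whose regular cells have positive upper density. We fix it, together with a total order on its variables.

The \emph{type} of a regular cell $p$ consists of the following data:
\begin{itemize}
\item the rules $\rho_{p+q}$ and the equalities among the variables $w_i(p+q)$, for $q\in F$ and $i\leq s$,
\item for each $(q,i)$, whether $w_i(p+q)$ is periodic and, if it is, a pair $(j,l)$ such that it is the $l$-th element of $V_j(p)$.
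\end{itemize}
There are finitely many types, so the regular cells of some type form a set $Y$ of positive upper density.

\emph{Finding a graft.} We use as colors the $n$-tuples of words over $A$ of length at most $K$. Theorem \ref{thm_gallai}, applied to $\{h_0,\ldots,h_n\}\subseteq H$, provides a finite set $\Gamma\subseteq H$ and an integer $N$. By Theorem \ref{thm_FK}, there are $z\in\Z^d$ and $\beta\geq1$ such that
\[
z+\beta(h+\lambda\mu u)\in Y\quad\text{for all }h\in\Gamma\text{ and }\lambda\in\{0,\ldots,N\}.
\]
Choose an input $a$ with $f_\omega(a)(z+q)=x(q)$ for all $q$. Color $h\in\Gamma$ by the words that $a$ spells on the ordered sets $V_1(z+\beta h),\ldots,V_n(z+\beta h)$. We obtain $h\in\Gamma$ and $1\leq\lambda\leq N$ such that the points $h+\lambda h_j$ lie in $\Gamma$ and have the same color. Let
\[
p=z+\beta h,\qquad p_j=p+\beta\lambda h_j,\qquad p'=p+\beta\lambda\mu u.
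\]
By \eqref{eq_mu}, $p'-p_j\in\Z v_j$, so $V_j(p')=V_j(p_j)$. Thus $a$ spells the same word on $V_j(p')$ as on $V_j(p)$, for each $j$.

The cells $p$ and $p'$ are in $Y$, so they have the same type. We can therefore define an input $a'$ by $a'(w_i(p+q))=a(w_i(p'+q))$ for $q\in F$ and $i\leq s$, and $a'=a$ on the other variables. By the previous paragraph, $a'$ agrees with $a$ on the periodic variables of $W_\omega(p+F)$. The $F$-pattern at $p$ in $f_\omega(a')$ is the $F$-pattern at $p'$ in $f_\omega(a)$, and by Proposition \ref{prop_graft} it can be $r$-grafted into $f_\omega(a)$ at $p$.

Translating by $-z$, we find that the $F$-pattern at $\beta h+\beta\lambda\mu u$ in $x$ can be $r$-grafted into $x$ at $\beta h\in H$. This contradicts the choice of $x$.
\end{proof}

\subsection{Mixing subshifts}

\begin{lemma}\label{lem_mixing}
If $X\in\nar$ is mixing, then no pair of incompatible valid finite patterns is thin.
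\end{lemma}
\begin{proof}
As both patterns are valid, $\{0\}$ is shattered. If $S$ and $S'$ are shattered, then by mixing, so is $S\cup(S'+t)$ for all but finitely many $t$. In any frame, $T(\mathbf t)=T_m$, where $T_0=\{0\}$ and $T_j=\bigcup_{i\leq n}(T_{j-1}+t_{j,i})$. Adding these translates one at a time, in the order of the parameters, shows that $T(\mathbf t)$ is shattered for most $\mathbf t$. So $\rk(T(\mathbf t))=n^m$ for most $\mathbf t$. By Proposition \ref{prop_FH} and Corollary \ref{cor_sumset}, the pair is not thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mixing}]
Let $X\in\nar$ be mixing and let $F$ be $r$-admissible. If a valid $F$-pattern could not be $r$-grafted into some configuration, then it would form a thin pair with an obstacle, by Lemma \ref{lem_thin}. Lemma \ref{lem_mixing} excludes this. The first assertion follows from \eqref{eq_admissible}.

If $X\in\gen$, then Proposition \ref{prop_FH} provides a generator whose equivalence relation is translation-invariant. The variables coming from the factors $A^{\Z^d/H_i}$ are infinite, so all the cells are $2r_0$-tame. Take $\Prob$ supported on the orbit closure of this generator. Then every finite set is $2r_0$-admissible, and every valid finite pattern can be $2r_0$-grafted into every configuration. By compactness, any two regions at distance more than $2r_0$ are independent.
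\end{proof}

\subsection{Applications}

\begin{corollary}[Triangles and dominoes]
The triangle subshift of \cite[Section 5.2.1]{FH24a} and the domino subshift do not belong to $\nar$.
\end{corollary}
\begin{proof}
Both are mixing and ramified by \cite[Theorems 5.4 and 5.5]{FH24a}, and the ramifications built there have $F=\{(0,0)\}$. Theorem \ref{thm_main} applies with $b=1$.
\end{proof}

\begin{corollary}[Even bicolor tilesets]
The subshift induced by an even bicolor Wang tileset belongs to $\nar$ if and only if it belongs to $\gen$.
\end{corollary}
\begin{proof}
Up to symmetry there are $28$ non-empty subshifts to consider \cite[Section 8]{FH24a}. It is proved in \cite{FH24b} that $13$ of them are in $\gen$ and that $7$ are outside $\nar$. The remaining $8$ are mixing and ramified \cite[Theorem 3.2]{FH24b}, with $F=\{(0,0)\}$ \cite[Sections 3.3 and 3.4]{FH24b}. They are outside $\nar$ by Theorem \ref{thm_main}.
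\end{proof}

\begin{corollary}[Entropy]
A mixing subshift in $\nar$ with at least two configurations has positive topological entropy.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem_mixing} to two distinct valid symbols at the origin. There is $c>0$ with $\rk(Q_n)\geq c|Q_n|$ for all $n$, so $Q_n$ carries at least $2^{c|Q_n|}$ valid patterns.
\end{proof}

\section{Ramifications of unbounded size}\label{sec_sharp}

We now prove Theorem \ref{thm_sharp}. For $k\geq1$, let $R_k$ be the least positive integer that exceeds every $r$ with $\phi(r)<2^{k+1}$. The sequence $(R_k)$ is non-decreasing. A \textbf{segment} is a set of consecutive cells in a row of $\Z^2$.

Let $X\subseteq\{0,1\}^{\Z^2}$ be defined by forbidding, for each $k\geq1$, the pattern of \textbf{level $k$} that consists of $1$'s on $J\cup(J+(0,R_k))$, where $J$ is a segment of length $2^k$.

\subsection{Mixing and ramifications}

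Replacing $1$'s by $0$'s preserves validity. Take valid patterns on two regions of diameter at most $m$, and put $0$ everywhere else. Suppose that a forbidden pattern of level $k$ appears. If the regions are at distance at least $2$, then each of its two segments lies within one region, so $2^k\leq m+1$. If their distance also exceeds $R_k$ for all such $k$, then both segments lie in the same region, which is impossible. Hence $X$ is mixing.

Given $r$, let $k=\lfloor\log_2\phi(r)\rfloor$, so that $R_k>r$. Let $F=[0,2^k-1]\times\{0\}$, $N=4(2^k+R_k)$, $u=(N,0)$ and $v=(nN,N)$, where $n$ is any integer. Let $x$ be equal to $1$ on the segments
\[
\lambda v+(0,R_k)+F\qquad\text{and}\qquad\lambda v+\mu u+F\qquad(\lambda\in\Z,\ \mu>0),
\]
and to $0$ elsewhere. These segments have length $2^k$ and are at distance more than $R_k$ from each other. So no forbidden pattern appears, and $x\in X$. The $F$-pattern made of $1$'s cannot be $r$-grafted at $\lambda v$, because the segment $R_k$ rows above cannot be modified. We have a ramification of radius $r$ and size $2^k\leq\phi(r)$ in the direction $(n,1)$, for every $n$.

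\subsection{A narrow function}

It remains to show that $X\in\nar$. The input will be a configuration together with a proof of its validity. The verification of this proof is distributed among the cells, and a cell that detects an error outputs $0$.

A \textbf{block of level $n$} is a segment $[j2^n,(j+1)2^n-1]\times\{y\}$. The input contains a bit $z(p)$ for each cell. For each block $I$ of level $n\geq1$, it also contains two non-negative integers $\pre(I)$ and $\suf(I)$, written with $n+1$ bits. They are meant to be the lengths of the longest prefix and suffix of $I$ on which $z=1$. At level $0$ we put $\pre(\{p\})=\suf(\{p\})=z(p)$.

Let $I$ have level $n\geq1$, with left and right halves $I_0$ and $I_1$. Let $I^+=I+(2^n,0)$ and $e=(0,R_n)$. We say that $I$ is \textbf{correct} if:
\begin{enumerate}
\item[(a)] $\suf(I)=\suf(I_1)$ when $\suf(I_1)<2^{n-1}$, and $\suf(I)=2^{n-1}+\suf(I_0)$ otherwise,
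\item[(b)] the same holds for $\pre$, with $I_0$ and $I_1$ exchanged,
\item[(c)] $\min\{\suf(I),\suf(I+e)\}+\min\{\pre(I^+),\pre(I^++e)\}<2^n$.
\end{enumerate}
Correctness is decided by a Boolean circuit with $O(n)$ gates of fan-in at most $2$. We add an input bit for each gate of the circuit of each block. The \textbf{tests} of $I$ check that each of these bits is consistent with the arguments of its gate, and that the circuit accepts. There are at most $cn$ tests, for an absolute integer constant $c$, and each one reads at most $3$ bits. If they all succeed, then $I$ is correct. If $I$ is correct, then they all succeed for the true values of the gates.

The block $I$ and its two horizontal neighbors contain six blocks of level $n-1$. We assign each test of $I$ to one cell in each of these six blocks. A block of level $m$ thus has to host at most $3c(m+1)$ tests coming from level $m+1$. We assign the tests by increasing $m$. At the end of stage $m$, the total number of tests in a block of level $m$ is at most
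\[
\sum_{l\leq m}2^{m-l}\cdot3c(l+1)\leq12c\cdot2^m.
\]
So there is always room to proceed while giving each cell at most $12c$ tests.

The output at $p$ is $1$ if $z(p)=1$ and all the tests assigned to $p$ succeed, and $0$ otherwise. This defines a $(1+36c)$-narrow function. The next result completes the proof of Theorem \ref{thm_sharp}.

\begin{proposition}
The image of this function is $X$.
\end{proposition}
\begin{proof}
Given $x\in X$, take $z=x$ and give all the other bits their intended values. Conditions (a) and (b) hold, and a violation of (c) would exhibit a forbidden pattern in $x$. So all the tests succeed and the output is $x$.

Conversely, suppose that an output is $1$ on a segment $J$ of length $2^k$. Let $I$ be a block of level $n$ that meets $J$, with $1\leq n\leq k$. At least $2^n$ consecutive cells of $J$ lie in the union of $I$ and its two neighbors. So $J$ contains one of the six blocks that host the tests of $I$, and $I$ is correct.

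We show by induction on the level $n\leq k$ that $\suf(I)\geq|I\cap J|$ whenever $I\cap J$ is a suffix of $I$. This is clear if $n=0$ or $I\cap J=\emptyset$. If $I\cap J\subseteq I_1$, then (a) gives $\suf(I)\geq\min\{\suf(I_1),2^{n-1}\}\geq|I\cap J|$. Otherwise $I_1\subseteq J$, so $\suf(I_1)\geq2^{n-1}$ and $\suf(I)=2^{n-1}+\suf(I_0)\geq|I\cap J|$. Symmetrically, $\pre(I)\geq|I\cap J|$ whenever $I\cap J$ is a prefix of $I$.

Assume now that the output is also $1$ on $J+(0,R_k)$, and let $I$ be the block of level $k$ that contains the left end of $J$. Applying these inequalities in both rows, we see that the left-hand side of (c) is at least $|I\cap J|+|I^+\cap J|=2^k$. This contradicts the correctness of $I$. Hence every output is in $X$.
\end{proof}

\begin{remark}[Separating the classes]
This subshift is not strongly irreducible, so the radius in the first assertion of Theorem \ref{thm_mixing} has to depend on $b$. By the second assertion, $X\notin\gen$. The inclusion $\gen\subseteq\nar$, shown to be strict in \cite[Proposition 4.10]{FH24a}, is therefore strict even among mixing subshifts.
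\end{remark}

\section{Future directions}\label{sec_future}

The subshift of Section \ref{sec_sharp} is defined by infinitely many forbidden patterns. We do not know whether the bound on the size can be removed from Theorem \ref{thm_main} for subshifts of finite type. A related question is whether every mixing subshift of finite type in $\nar$ is strongly irreducible.

In \cite[Section 9]{FH24a}, it is suggested that narrow functions be allowed countable input alphabets. Our proof uses the finiteness of the alphabet from Lemma \ref{lem_rank} onwards, and it does not decide whether the domino tilings can be generated in that sense.

\appendix

\section{Background}\label{sec_back}

\subsection{Ramsey theory}

The first result is the finite form of the Gallai--Witt theorem, for which see \cite{Juk11}.

\begin{theorem}[Gallai--Witt]\label{thm_gallai}
Let $H$ be a subgroup of $\Z^d$, let $\Pi\subseteq H$ be finite, and fix a finite set of colors. There are a finite set $\Gamma\subseteq H$ and an integer $N$ such that every coloring of $\Gamma$ is constant on some set $h+\lambda\Pi\subseteq\Gamma$, with $h\in H$ and $\lambda\in\{1,\ldots,N\}$.
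\end{theorem}

\begin{theorem}[Furstenberg--Katznelson \cite{FK78}]\label{thm_FK}
Let $Y\subseteq\Z^d$ have positive upper density, that is, $\limsup_n|Y\cap Q_n|/|Q_n|>0$. For every finite $\Pi\subseteq\Z^d$ there are $z\in\Z^d$ and an integer $\beta\geq1$ such that $z+\beta\Pi\subseteq Y$.
\end{theorem}

\subsection{Idempotent measures}

\begin{theorem}[Cohen \cite{Coh60}]
If the indicator function of $\Lambda\subseteq\Z^d$ is the Fourier transform of a complex measure on the torus, then $\Lambda$ is a finite Boolean combination of cosets of subgroups of $\Z^d$.
\end{theorem}

\begin{corollary}\label{cor_cohen}
If $\one_\Lambda\in\FS_c$ and $\Lambda$ is infinite, then $\Lambda$ contains $\{e+jv:j\geq1\}$ for some $e$ and some $v\neq0$.
\end{corollary}
\begin{proof}
The set $\Lambda$ contains an infinite set $C_0\setminus(C_1\cup\dots\cup C_n)$, where $C_i$ is a coset of a subgroup $H_i$. Take a point $e$ of this set and a non-zero $v\in H_0$. After replacing $v$ by a multiple, we have for each $i\geq1$ either $v\in H_i$ or $\Z v\cap H_i=\{0\}$. In the first case $e+\Z v$ avoids $C_i$, and in the second case it meets $C_i$ at most once. So $e+jv\in\Lambda$ for all large $j$.
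\end{proof}

\end{document}
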